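\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}{Question}

\title[Least edges and maximal independent sets]{Least edges and definable maximal independent sets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schilhan's theorem that, in the extension of $L$ by a countable support iteration of Sacks or splitting forcing, each analytic hypergraph on a Polish space has a $\mathbf{\Delta}^1_2$ maximal independent set. The combinatorial core, originally a transfinite induction, is replaced by the choice of a least edge in a well-order. One fusion argument supplies the forcing theory, for both forcings at once.
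\end{abstract}

\maketitle

\section{Introduction}

Ultrafilters, Hamel bases and Vitali sets are usually produced by Zorn's Lemma. In $L$ they can be given $\Delta^1_2$ definitions, by running through the reals in their canonical order. Once new reals are added, the sets built in this way may cease to be maximal, and one has to look for a definition that anticipates the new reals. The following notion covers all three examples.

\begin{definition}
A \emph{hypergraph} on $X$ is a family $E$ of non-empty finite subsets of $X$, called \emph{edges}. A subset of $X$ is \emph{independent} if it includes no edge, and \emph{maximal independent} if in addition no proper superset is independent. For Polish $X$, we call $E$ \emph{analytic} if the set of finite tuples that enumerate an edge is analytic.
\end{definition}

Our aim is a simple proof of the main theorem of Schilhan \cite[Theorems 1.2 and 5.1]{Schilhan}.

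\begin{thm}[Schilhan]\label{thm:main}
Let $G$ be generic over $L$ for a countable support iteration, of any length, of Sacks or splitting forcing. In $L[G]$, each analytic hypergraph on a Polish space has a $\mathbf{\Delta}^1_2$ maximal independent set. For a $\Sigma^1_1(r)$ hypergraph on $2^\omega$ or $\omega^\omega$, where $r\in L[G]$ is a real, the set can be taken $\Delta^1_2(r)$.
\end{thm}

The two forcings may be mixed, according to any pattern in $L$. For graphs, the theorem was proved by Schrittesser and T\"ornquist \cite{ST} for one Sacks real and by Schrittesser \cite{Schrittesser} for iterated Sacks forcing. Ciesielski and Pawlikowski \cite{CPHamel} had found, in the Sacks model, a Hamel basis that is a union of $\aleph_1$ perfect sets. Applications of Theorem~\ref{thm:main} to cardinal invariants and to choiceless models are given in \cite{Schilhan} and \cite{SchilhanChoice}.

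The proof in \cite{Schilhan} has three long parts. Continuous reading of names is established by induction on the length of the iteration. A dichotomy for mutually Cohen generic sequences is proved by a second transfinite induction, through a series of auxiliary hypergraphs and generically added continuous functions. Finally, conditions with mutually generic branches are obtained from a theory of weighted trees and an auxiliary finite support iteration.

We keep Schilhan's overall plan, which is to deal with one name at a time by adding a compact independent set, in a recursion of length $\omega_1$ in $L$. In particular, Proposition~\ref{prop:step} is essentially his key proposition, and Section~\ref{sec:main} follows his argument. What changes is the proof of that proposition. We parametrize generic filters by arrays of natural numbers. The arrays with finitely many non-zero entries are well-ordered, and an edge whose largest vertex is as small as possible yields the required independent set at once. The parametrization comes from a single fusion of length $\omega$, which also gives continuous reading of names. We use no result of \cite{Schilhan}, and no preservation theorem for iterations.

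Several ingredients have earlier sources. Fusion with finite systems of conditions goes back to Baumgartner and Laver \cite{BL}. The representation of conditions by compact sets is developed in \cite{Kanovei} and \cite{CPA}, and the word ``prism'' comes from the latter. Perfect sets of mutually generic points originate with Mycielski \cite{Mycielski}; for splitting trees see Spinas \cite{Spinas}. Schrittesser \cite{Schrittesser} made colourings of pairs continuous on the pairs that first differ at a given coordinate, and $(*)$ below is a version of this for tuples. The device of restoring, by finitely many nodes, the values lost in shrinking a splitting tree is taken from the usual proof of Axiom A for splitting forcing (see \cite[Section 4.1]{Schilhan}).

Section~\ref{sec:trees} contains notation and three elementary lemmas. The combinatorial lemma is proved in Section~\ref{sec:lemma} and involves no forcing. Section~\ref{sec:fusion} carries out the fusion and combines it with that lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and we close with some remarks on the scope of the argument.

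\section{Iterated tree forcing}\label{sec:trees}

We use the following notation.

\begin{enumerate}[label=(\alph*)]
\item For a tree $T\subseteq 2^{<\omega}$, $[T]$ is its set of branches and $T_s$ is the set of its nodes comparable with $s\in T$. \emph{Sacks forcing} $\mathbb S$ is the set of perfect trees under inclusion.

\item $T$ \emph{covers} $(k,\varepsilon)\in\omega\times 2$ if $s(k)=\varepsilon$ for some $s\in T$. It is \emph{fat} if, for some $m$, it covers all $(k,\varepsilon)$ with $k\geq m$. The least such $m$ is $m(T)$. \emph{Splitting forcing} $\mathbb{SP}$ is the set of perfect trees $T$ for which every $T_s$ is fat, again under inclusion.

\item If $d=2k+\varepsilon+1$ and $T$ covers $(k,\varepsilon)$, then $T\langle d\rangle$ is the union of the trees $T_s$ with $s\in T\cap 2^{k+1}$ and $s(k)=\varepsilon$. In all other cases, including $d=0$, we let $T\langle d\rangle=T$. Both forcings are closed under these operations. For a name $\dot T$ we write $\dot T\langle d\rangle$ for a canonical name for the result, with $\dot T\langle 0\rangle=\dot T$.

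\item $\PP=\PP_\lambda$ is a countable support iteration with iterands $\mathbb Q_\beta\in\{\mathbb S,\mathbb{SP}\}$. The set of \emph{splitting coordinates}, those $\beta$ with $\mathbb Q_\beta=\mathbb{SP}$, lies in the ground model. For $p\in\PP$, the trivial condition forces $p(\beta)\in\mathbb Q_\beta$. The generic sequence of reals is $x_G\in(2^\omega)^\lambda$, with name $\dot x$.

\item For sequences $u,v$ indexed by a set $C$ of ordinals, $u\res\beta$ is the restriction of $u$ to $C\cap\beta$. If $u\ne v$, then $\Delta(u,v)$ is the least $\beta$ with $u(\beta)\neq v(\beta)$.

\item An \emph{elementary model} is a countable $M\preccurlyeq H(\theta)$, for a large regular $\theta$. Generic extensions of $M$ are understood to be extensions of its transitive collapse. Borel sets and continuous functions are reinterpreted through their codes. We use freely that $\mathbf\Pi^1_1$ statements are absolute between all the models that occur.
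\end{enumerate}

\begin{lemma}\label{lem:member}
Let $G$ be $\PP$-generic and $p\in\PP$. Then $p\in G$ if and only if $x_G(\beta)\in[p(\beta)^G]$ for all $\beta<\lambda$.
\end{lemma}

\begin{proof}
The forward direction is clear. Suppose that $q\in G$ forces the right-hand side. If $q\not\leq p$, then for some $\beta$ and $s$, an extension of $q\res\beta$ forces $s\in q(\beta)\setminus p(\beta)$. Shrinking $q(\beta)$ to $q(\beta)_s$ below this extension, we force $\dot x(\beta)\notin[p(\beta)]$, a contradiction. So $q\leq p$.
\end{proof}

\begin{definition}
Let $C\subseteq\lambda$ be countable. A non-empty compact set $K\subseteq(2^\omega)^C$ is a \emph{prism on $C$} if for all $x\in K$ and $\beta\in C$, the \emph{section tree}
\[
\{z(\beta)\res n: z\in K,\ z\res\beta=x\res\beta,\ n\in\omega\}
\]
belongs to $\mathbb Q_\beta$.
\end{definition}

By compactness, the branches of this tree are exactly the reals $z(\beta)$ used to define it, and the tree is a Borel function of $x$. So being a prism is a $\mathbf\Pi^1_1$ property. It refers to $C$ only through its order type and the position of its splitting coordinates.

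\begin{lemma}\label{lem:prism}
For every prism $K$ on $C$ there is $q_K\in\PP$ forcing $\dot x\res C\in K$.
\end{lemma}

\begin{proof}
For $\beta\in C$, let $q_K(\beta)$ name the section tree above $\dot x\res(C\cap\beta)$ if this sequence extends to a member of $K$, and $2^{<\omega}$ otherwise. Let $q_K$ be trivial outside $C$. If $q_K\in G$, then by induction on $\beta\leq\lambda$ the sequence $x_G\res(C\cap\beta)$ extends to a member of $K$. At limits this follows from compactness.
\end{proof}

\begin{definition}
Let $\bar u=\langle u_i:i\in I\rangle$ be a finite family of distinct sequences indexed by $C\subseteq\lambda$. Its \emph{shape} is the matrix $\langle\Delta(u_i,u_j):i\neq j\rangle$. A family $\langle p_i:i\in I\rangle$ of conditions is \emph{coherent} if $p_i(\beta)=p_j(\beta)$ whenever $\beta<\Delta(u_i,u_j)$. In other words, $p_i(\beta)$ depends only on $u_i\res(\beta+1)$. The coherent families, ordered coordinatewise, form a poset $\PP^{\bar u}$, which depends only on the shape of $\bar u$.
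\end{definition}

\begin{lemma}\label{lem:amalg}
Let $\bar p\in\PP^{\bar u}$ and $\emptyset\ne J\subseteq I$, and let $\bar q\leq\bar p\res J$ in $\PP^{\bar u\res J}$. Then there is $\bar r\leq\bar p$ in $\PP^{\bar u}$ with $\bar r\res J=\bar q$. If $\bar q$ changes $\bar p\res J$ only at coordinates below $\gamma$, then $\bar r$ changes $\bar p$ only below $\gamma$.
\end{lemma}

\begin{proof}
Let $r_i(\beta)=q_j(\beta)$ if there is $j\in J$ with $u_j\res(\beta+1)=u_i\res(\beta+1)$, and $r_i(\beta)=p_i(\beta)$ otherwise. This is well defined and coherent, and the last assertion is immediate. For $i\notin J$, choose $j\in J$ maximizing $\delta=\Delta(u_i,u_j)$. Then $r_i=(q_j\res\delta)^\frown(p_i\res[\delta,\lambda))$ and $q_j\res\delta\leq p_j\res\delta=p_i\res\delta$. So $r_i\leq p_i$.
\end{proof}

\section{The Main Lemma}\label{sec:lemma}

Let $C$ be a countable set of ordinals. We view $u\in(\omega^\omega)^C$ as an array, with entry $u(\beta)(n)$ in row $\beta$ and column $n$. The \emph{truncation} $u|n$ results from replacing all entries in columns $\geq n$ by $0$. An array is \emph{finite} if it has only finitely many non-zero entries.

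\begin{definition}
A \emph{parameter space} is a non-empty set $\Omega\subseteq(\omega^\omega)^C$ that is a product of compact subsets of $\omega^\omega$, such that all truncations of members of $\Omega$ are finite and belong to $\Omega$.
\end{definition}

For finite arrays $a\neq b$, let $a\prec b$ if $a(\beta)(n)<b(\beta)(n)$ at the lexicographically last position $(\beta,n)$ where they differ. This is the usual well-order used to define ordinal exponentiation.

Given $t,a\in\Omega$, define a continuous map $\phi^t_a\colon\Omega\to\Omega$ by
\[
\phi^t_a(u)(\beta)=
\begin{cases}
u(\beta)&\text{if } a\res(\beta+1)=t\res(\beta+1),\\
a(\beta)&\text{otherwise.}
\end{cases}
\]
Thus $\phi^t_t$ is the identity. For $a\ne t$, the map $\phi^t_a$ overwrites the rows from $\Delta(a,t)$ onwards with those of $a$.

\begin{mainlemma}\label{lem:main}
Let $H$ be a non-empty hypergraph on a parameter space $\Omega$. Assume that for every $e\in H$ we have $\{u|n:u\in e\}\in H$ for all large $n$. Then there are an edge $e$ consisting of finite arrays and a vertex $t\in e$ such that
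\begin{enumerate}
\item the compact set $W=\bigcup_{a\in e\setminus\{t\}}\phi^t_a[\Omega]$ is $H$-independent,
\item for all large $n$ and all $u\in\Omega$ with $u|n=t$, the family $\langle\phi^t_a(u):a\in e\rangle$ has the same shape as $\langle a:a\in e\rangle$, and $\phi^t_a(u)|n=a$ for all $a\in e$.
\end{enumerate}
\end{mainlemma}

\begin{proof}
By the assumption, some edge consists of finite arrays. Among such edges choose $e$ so that its $\prec$-largest vertex $t$ is $\prec$-least.

(1) Let $a\in e\setminus\{t\}$. The last difference between $a$ and $t$ occurs in a row $\geq\Delta(a,t)$, and the members of $\phi^t_a[\Omega]$ agree with $a$ in all these rows. As $a\prec t$, every finite array in $\phi^t_a[\Omega]$ is therefore $\prec t$. By the choice of $t$, no edge consists of finite arrays from $W$. If $W$ included any edge, then its truncation at a large $n$ would be such an edge. Indeed, $\phi^t_a[\Omega]$ is closed under $u\mapsto u|n$ as soon as $a|n=a$.

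(2) Let $n$ be so large that $a|n=a$ for all $a\in e$, and let $u|n=t$. Then $\phi^t_a(u)|n=\phi^t_a(t)=a$. So for distinct $a,b\in e$, the arrays $\phi^t_a(u)$ and $\phi^t_b(u)$ differ in row $\Delta(a,b)$. They agree in all earlier rows, because $\phi^t_a(u)(\beta)$ depends on $a$ only through $a\res(\beta+1)$.
\end{proof}

\section{Sacks and splitting forcing}\label{sec:fusion}

\subsection{The fusion}

\begin{prop}\label{prop:fusion}
Let $M$ be an elementary model containing $\PP$ and $p\in\PP$, and let $C=M\cap\lambda$. There are a parameter space $\Omega\subseteq(\omega^\omega)^C$ and, for each $u\in\Omega$, conditions $p=p^u_0\geq p^u_1\geq\cdots$ in $M$ with the following properties.
\begin{enumerate}
\item The name $p^u_n(\beta)$ depends on $u$ only through $(u|n)\res(\beta+1)$.
\item For every tuple $\bar u=\langle u_i:i<N\rangle$ of distinct members of $\Omega$, the families $\langle p^{u_i}_n:i<N\rangle$, $n\in\omega$, generate a filter $G_{\bar u}$ that is $\PP^{\bar u}$-generic over $M$.
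\item Let $x_u\in(2^\omega)^C$ be the generic sequence given by $G_u$ (the case $N=1$). The map $u\mapsto x_u$ is continuous and injective, and it sends every non-empty clopen subset of $\Omega$ onto a prism.
\end{enumerate}
\end{prop}

At stage $n$ we strengthen all current conditions in order to meet dense sets. An array whose $n$-th column is zero adopts the stronger condition. A non-zero entry is an instruction to return to the old tree and recover a pair $(k,\varepsilon)$ that may have been lost. Non-zero entries are kept so rare that they do not interfere with genericity.

\begin{proof}
Call the intervals $[2^j,2^{j+1})$ \emph{blocks}. Write $C$ as an increasing union of finite sets $F_n$, with $|F_n|\leq j$ whenever $n<2^{j+1}$. We will choose numbers $m_n>n$ recursively, and $\Omega$ will be the set of arrays $u$ such that
\begin{itemize}
\item[--] $u(\beta)(n)\leq 2m_n$, and $u(\beta)(n)=0$ unless $\beta\in F_n$,
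\item[--] each row of $u$ has at most one non-zero entry in each block.
\end{itemize}
This is a parameter space. The set $\Omega|n=\{u|n:u\in\Omega\}$ is finite and is determined by $m_0,\dots,m_{n-1}$. The clopen sets $\{v:v|n=u|n\}$ form a neighbourhood base at $u$. We identify a finite array with the list of its non-zero entries, so that it belongs to $M$, and we put $u(\beta)=0$ for $\beta\notin C$.

Let $\langle(S_l,D_l):l\in\omega\rangle$ enumerate the pairs in $M$ consisting of the shape of a tuple and a dense open subset of the corresponding poset. The shape of any tuple from $\Omega$ belongs to $M$, since its entries lie in $C$.

Suppose that the coherent family $\langle p^\sigma_n:\sigma\in\Omega|n\rangle\in M$ is given. Working in $M$, extend it to a coherent family $\langle r^\sigma_n:\sigma\in\Omega|n\rangle$, and choose $m_n>n$, so that
\begin{enumerate}[(a)]
\item $\langle r_n^{\sigma_i}:i<N\rangle\in D_l$ whenever $l\leq n$ and $\langle\sigma_i:i<N\rangle$ is a tuple from $\Omega|n$ of shape $S_l$,
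\item $r^\sigma_n\res\beta\Vdash m(r^\sigma_n(\beta))\leq m_n$ for all $\sigma$ and all splitting coordinates $\beta\in F_n$.
\end{enumerate}
Finitely many applications of Lemma~\ref{lem:amalg} give (a), and further extensions preserve it. For (b), go through the splitting coordinates $\beta\in F_n$ in decreasing order. For each $\sigma$ in turn, extend the $\sigma$-th condition below $\beta$ so as to decide $m(\cdot)$ of its $\beta$-th tree, and apply Lemma~\ref{lem:amalg}. Only coordinates below $\beta$ change, so earlier decisions persist. Take $m_n$ above $n$ and all the decided values.

Now for $u\in\Omega$ and $\sigma=u|n$, define
\[
p^u_{n+1}(\beta)=
\begin{cases}
r^\sigma_n(\beta)&\text{if } u(\gamma)(n)=0\text{ for all }\gamma\leq\beta,\\
p^\sigma_n(\beta)\langle u(\beta)(n)\rangle&\text{otherwise.}
\end{cases}
\]
The first case applies on an initial segment of $\lambda$. Hence $p^u_{n+1}$ is a condition below $p^u_n=p^\sigma_n$. It belongs to $M$, and (1) is preserved. This completes the construction.

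\medskip
\emph{Proof of (2).} Let $\bar u$ have shape $S_l$. For large $n$, the tuple $\langle u_i|n:i<N\rangle$ has this shape as well. In the $j$-th block, each $u_i$ has at most $j$ non-zero columns. Since $Nj<2^j$ for large $j$, there are arbitrarily large $n$ such that column $n$ is zero in every $u_i$. For these $n$ we have $p^{u_i}_{n+1}=r_n^{u_i|n}$ for all $i$. By (a), $G_{\bar u}$ meets $D_l$.

\medskip
\emph{Proof of (3).} Let $\dot z\in M$ name a real or a tree. Each finite part of $\dot z^{G_u}$ is decided by some $p^u_n$. By (1), $\dot z^{G_u}$ is thus continuous in $u$, and it depends only on $u\res\beta$ if $\dot z$ is a $\PP_\beta$-name. In particular, $u\mapsto x_u$ is continuous and $x_u\res\beta$ depends only on $u\res\beta$.

Suppose that $\Delta(u,v)=\beta$. Given a pair in $\PP^{\langle u,v\rangle}$, we can extend its common part below $\beta$ to decide incompatible nodes of the two $\beta$-th trees, and then restrict the trees to these nodes. So $x_u(\beta)\neq x_v(\beta)$ by (2). We have shown that
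\[
\Delta(x_u,x_v)=\Delta(u,v)\quad\text{for all }u\neq v.
\]

Let $U\subseteq\Omega$ be clopen, $u\in U$ and $\beta\in C$. The section tree $T$ of $\{x_v:v\in U\}$ above $x_u\res\beta$ is generated by the reals $x_v(\beta)$ with $v\in U$ and $v\res\beta=u\res\beta$. Let $s\in T$. Replacing $u$ by one of these $v$, we may assume $s\subseteq x_u(\beta)$. Choose a power of two $n$ so large that $\beta\in F_n$, and that $v|n=u|n$ implies both $v\in U$ and $s\subseteq x_v(\beta)$.

Let $w$ agree with $u$ in the rows below $\beta$ and with $u|n$ in all other rows. For $l\geq n$ and $1\leq d\leq 2m_l$, let $w_{l,d}$ result from $w$ by writing $d$ in row $\beta$ and column $l$. Since $n$ begins a block, these arrays lie in $\Omega$. The reals $x_{w_{l,d}}(\beta)$ are distinct branches of $T_s$. As $s$ was arbitrary, $T$ is perfect.

Suppose finally that $\beta$ is a splitting coordinate. We must show that $T_s$ is fat. Let $T^l$ be the splitting tree $p^w_l(\beta)^{G_w}$. Fix $k\geq m(T^n)$ and $\varepsilon<2$, and let $l\geq n$ be least with $k<m_l$. For $n\leq j<l$ we have $w(\beta)(j)=0$, so there are two possibilities. Either $T^{j+1}=T^j$, or $p^w_{j+1}$ agrees with $r_j^{w|j}$ up to and including $\beta$, and then $m(T^{j+1})\leq m_j\leq k$ by (b). Therefore $m(T^l)\leq k$, and $T^l$ covers $(k,\varepsilon)$.

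Put $d=2k+\varepsilon+1\leq 2m_l$ and $v=w_{l,d}$. Then $p^v_{l+1}(\beta)=p^w_l(\beta)\langle d\rangle$. Since $v\res\beta=w\res\beta$, the filter $G_v$ evaluates this name as $T^l\langle d\rangle$. Hence $x_v(\beta)(k)=\varepsilon$, and $T_s$ covers $(k,\varepsilon)$.
\end{proof}

\subsection{Reading names}

\begin{lemma}\label{lem:reading}
Let $p\in\PP$ and let $\dot y$ name an element of $2^\omega$. There are a prism $K$ on a countable set $C\subseteq\lambda$ and a continuous $f\colon K\to 2^\omega$ such that every $\PP$-generic $G$ with $x_G\res C\in K$ satisfies $p\in G$ and $\dot y^G=f(x_G\res C)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:fusion} with $\dot y\in M$, and let $K=\{x_u:u\in\Omega\}$ and $f(x_u)=\dot y^{G_u}$. By compactness, for any $j\in\omega$ and $\beta\in C$ there is $n$ such that all the conditions $p^u_n$ decide $\dot y\res j$ and $\dot x(\beta)\res j$. So in any extension, the reinterpreted $x_u$ and $f(x_u)$ are still read off from the conditions $p^u_n=p^{u|n}_n$.

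Let $G$ be generic with $x_G\res C=x_u$, where $u\in\Omega$ may be new. It suffices to show that $p^u_n\in G$ for all $n$. In view of Lemma~\ref{lem:member}, we prove by induction on $\beta$ that $x_G(\beta)\in[p^u_n(\beta)^G]$ for all $n$. This is trivial for $\beta\notin C$, since conditions in $M$ have their support in $C$. Let $\beta\in C$ and let $s$ be a finite initial segment of $x_G(\beta)=x_u(\beta)$. Some $p^u_l$ with $l\geq n$ forces $s\subseteq\dot x(\beta)$, and hence $s\in p^u_n(\beta)$. The latter statement concerns a $\PP_\beta$-name, so $p^u_l\res\beta$ forces it too. By the inductive hypothesis and Lemma~\ref{lem:member}, $p^u_l\res\beta\in G\res\beta$. Thus $s\in p^u_n(\beta)^G$.
\end{proof}

\subsection{Adding a compact independent set}

Fix a $\Sigma^1_1$ hypergraph $E$ on $2^\omega$, and an arithmetical relation $R$ such that a tuple $\bar y$ enumerates an edge if and only if $\exists w\in2^\omega\,R(\bar y,w)$. A \emph{certificate} for $A\subseteq2^\omega$ is a real that codes a pair $(\bar y,w)\in R$ with all entries of $\bar y$ in $A$. So $A$ is independent exactly when it has no certificate. For $\sigma$-compact $A$, being a certificate is arithmetical in a code for $A$.

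\begin{prop}\label{prop:step}
Let $\lambda$ be countable, $K$ a prism on $\lambda$, $f\colon K\to2^\omega$ continuous, and $Y\subseteq2^\omega$ a $\sigma$-compact independent set. There are a prism $K'\subseteq K$ and a compact set $Z\subseteq 2^\omega$ such that $Y\cup Z$ is independent and
\begin{enumerate}[(i)]
\item either $f[K']\subseteq Z$,
\item or there is a continuous $h\colon K'\to2^\omega$ such that $h(x)$ is a certificate for $Y\cup Z\cup\{f(x)\}$ for every $x\in K'$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:fusion} to $p=q_K$ and a model $M$ containing codes for $K$, $f$ and $Y$. Then $C=\lambda$, and $x_u\in K$ for all $u\in\Omega$ by genericity and absoluteness. Put $g(u)=f(x_u)$. Let $H$ be the hypergraph of all finite $e\subseteq\Omega$ for which $Y\cup g[e]$ is not independent. If $H$ is empty, then (i) holds with $K'=\{x_u:u\in\Omega\}$ and $Z=g[\Omega]$. So assume $H\neq\emptyset$.

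Let $\bar u=\langle u_i:i<N\rangle$ enumerate an edge of $H$ without repetition. Let $\dot x_i\in M$ be the canonical $\PP^{\bar u}$-name for the generic sequence added by the $i$-th component. Its value under $G_{\bar v}$ is $x_{v_i}$, for every $\bar v$ of the same shape as $\bar u$. By absoluteness, $M[G_{\bar u}]$ contains a certificate for $Y\cup\{g(u_i):i<N\}$. So there are a name $\dot c\in M$ and $n\in\omega$ such that $\langle p^{u_i}_n:i<N\rangle$ forces that each $\dot x_i$ lies in $K$ and that $\dot c$ is a certificate for $Y\cup\{f(\dot x_i):i<N\}$. Since $p^u_n$ depends only on $u|n$, we obtain:
\begin{enumerate}
\item[$(*)$] If $\bar v$ has the same shape as $\bar u$ and $v_i|n=u_i|n$ for all $i<N$, then $\dot c^{G_{\bar v}}$ is a certificate for $Y\cup\{g(v_i):i<N\}$.
\end{enumerate}
This applies to all sufficiently long truncations of $\bar u$. Hence $H$ satisfies the assumption of Main Lemma~\ref{lem:main}.

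Let $e$, $t$ and $W$ be given by that lemma, and let $Z=g[W]$. Then $Z$ is compact, and $Y\cup Z$ is independent because $W$ is $H$-independent. Take $\dot c$ as in $(*)$ for the edge $e$, and take $n$ large enough for both $(*)$ and clause (2) of the Main Lemma. Let $K'=\{x_u:u|n=t\}$, which is a prism by Proposition~\ref{prop:fusion}(3). For $u|n=t$ put
\[
h(x_u)=\dot c^{G_{\bar v}},\qquad\text{where }\bar v=\langle\phi^t_a(u):a\in e\rangle .
\]
One entry of $\bar v$ is $u$ and the others lie in $W$. By $(*)$, $h(x_u)$ is a certificate for $Y\cup Z\cup\{f(x_u)\}$. Each finite part of $h(x_u)$ is decided by $\langle p^{\phi^t_a(u)}_l:a\in e\rangle$ for some $l$, and this family depends only on $u|l$. So $h$ is continuous and (ii) holds.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Besides Shoenfield absoluteness, we use the following standard facts (see \cite[Chapters 13 and 25]{Jech}). A set of reals is $\Sigma^1_2$ if and only if it is $\Sigma_1$ over $H(\omega_1)$. The set of constructible reals is $\Sigma^1_2$. In $L$, the map sending a real to the set of its $<_L$-predecessors is $\Sigma_1$ over $H(\omega_1)$.

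\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $E$ is a lightface $\Sigma^1_1$ hypergraph on $2^\omega$, and work in $L$. A \emph{task} consists of a countable ordinal $\alpha$ with a set of splitting coordinates, a prism $K$ on $\alpha$, and a continuous $f\colon K\to2^\omega$. A \emph{solution over $Y$} consists of sets $K'$ and $Z$, and in case (ii) also a function $h$, as in Proposition~\ref{prop:step}.

We code these objects by reals, representing $\alpha$ by a well-order on a subset of $\omega$ and functions by their compact graphs. Being a task is then $\Pi^1_1$. Being a solution over $Y$ is $\Pi^1_1$ in the codes, where $Y$ is given by any sequence of compact sets with union $Y$. Indeed, independence and the clauses (i) and (ii) require only universal quantifiers over reals.

Let $\langle\tau_\xi:\xi<\omega_1\rangle$ list the codes of tasks in the order $<_L$. Recursively, take the solution of $\tau_\xi$ over $Y_\xi=\bigcup_{\eta<\xi}Z_\eta$ with the $<_L$-least code, and call its sets $K'_\xi$ and $Z_\xi$. Each $Y_\xi$ is $\sigma$-compact, and it is independent because edges are finite. So a solution exists by Proposition~\ref{prop:step}. As $\Pi^1_1$ relations are $\Delta_1$ over $H(\omega_1)$, the recursion is $\Sigma_1$ over $H(\omega_1)$. Hence the set $A$ of the chosen codes for the sets $Z_\xi$ has a $\Sigma^1_2$ definition $\psi$ in $L$.

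In $L[G]$, let $Y$ be the union of the reinterpreted sets $Z_\xi$. By Shoenfield absoluteness, $A=\{z\in L:\psi(z)\}$ holds in $L[G]$. So $A$ and $Y$ are $\Sigma^1_2$ there. Any finite subset of $Y$ lies in some $Y_\xi$, which remains independent by absoluteness. Thus $Y$ is independent.

Suppose that some $p\in\PP$ forces that $\dot y\notin Y$ and that $Y\cup\{\dot y\}$ is independent. In $L$, take $C$, $K$ and $f$ from Lemma~\ref{lem:reading}. When $C$ is identified with its order type, they form a task, coded by some $\tau_\xi$. Regard $K'_\xi$ as a prism on $C$, and let $G'$ be a generic filter containing $q_{K'_\xi}$. Then $x=x_{G'}\res C$ belongs to $K'_\xi\subseteq K$, so $p\in G'$ and $\dot y^{G'}=f(x)$. Whichever of (i) and (ii) holds for the solution in $L$ remains true in $L[G']$. In the first case $\dot y^{G'}\in Y$, and in the second case $Y\cup\{\dot y^{G'}\}$ is not independent. Both contradict $p\in G'$. So $Y$ is maximal independent in $L[G]$.

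It follows that $y\notin Y$ if and only if there is an edge $e\ni y$ with $e\setminus\{y\}\subseteq Y$. This is a $\Sigma^1_2$ condition, so $Y$ is $\Delta^1_2$.

The general case reduces to this one. Work in $L[G]$, and let the edges of a hypergraph $E$ on $2^\omega$ be the ranges of the tuples $\bar y$ satisfying a $\Sigma^1_1$ formula $\varphi(r,\bar y)$. The non-empty sets $\{(c,y_0),\dots,(c,y_{N-1})\}$ with $\varphi(c,\bar y)$ form a lightface $\Sigma^1_1$ hypergraph on $2^\omega\times2^\omega\cong2^\omega$. It has a $\Delta^1_2$ maximal independent set. Each edge lies within one vertical section, so the section of this set at $r$ is a $\Delta^1_2(r)$ maximal $E$-independent set.

Finally, given an analytic hypergraph $E$ on a Polish space $X$, fix a Borel injection $\iota\colon X\to2^\omega$, recursive if $X=\omega^\omega$. The hypergraph $\{\iota[e]:e\in E\}$ is analytic, and the preimage under $\iota$ of a maximal independent set for it is maximal $E$-independent. Taking this preimage preserves the required complexity.
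\end{proof}

\section{Concluding remarks}

For Sacks forcing alone, Proposition~\ref{prop:fusion} is simpler still. One can omit the blocks and requirement (b), and put $p^u_{n+1}=r_n^{u|n}$ for all $u$. Genericity is then immediate, and the last two paragraphs of the proof are not needed.

Main Lemma~\ref{lem:main} can be short because the maps $\phi^t_a$ have constant tails. Arrays that differ in an early row may agree in all later ones, and Proposition~\ref{prop:fusion} still assigns mutually generic filters to them. In \cite{Schilhan} the dichotomy is stated for the generic sequences themselves. There the tails have to vary with the initial segments, and they are supplied by generic continuous functions.

Schilhan also proves a separate theorem for finite products of Sacks or splitting forcing, using the Erd\H os--Rado theorem. We have not reproved that result. Our argument relies on the coordinates being ordered, so that two points agree on an initial segment and are separated from then on.

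\begin{quest}
Can the theorem for finite products be proved by choosing a least edge in a suitable well-order?
\end{quest}

\end{document}
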